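\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\sub}{\subset}
\newcommand{\sm}{\setminus}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{A short proof that hyperbolic groups embed\\ into products of binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a hyperbolic group with $n$-dimensional
boundary embeds quasi-isometrically into a product of $n+1$ binary trees.
A counting argument replaces the Alice diary and its synchronization.
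\end{abstract}

\section{Introduction}

By the \emph{binary tree} we mean the simplicial tree with three edges,
each of length 1, at every vertex. Products of trees carry the
$\ell_1$-metric. We give a new proof of the following theorem of Buyalo
and Schroeder \cite{BS1}, published jointly with Dranishnikov in \cite{BDS}.

\begin{thm}\label{thm:group}
Let $\Ga$ be a Gromov hyperbolic group whose boundary $\di\Ga$ has
topological dimension $n$. Then $\Ga$ embeds quasi-isometrically into
the product of $n+1$ binary trees.
\end{thm}

When the boundary has at least three points, $n$ factors never suffice,
whatever trees are used \cite{BS2}. We also prove the general metric
version of the theorem from \cite{BS1}.

\begin{thm}\label{thm:space}
Let $X$ be a visual hyperbolic space whose boundary, with some visual
metric, is doubling and has capacity dimension $n$. Then $X$ embeds
quasi-isometrically into the product of $n+1$ binary trees.
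\end{thm}

The dimension enters in one way only. An \emph{$s$-chain} in a metric
space $Z$ is a finite sequence whose consecutive points are at distance
at most $s$. Call $A\sub Z$ \emph{$(s,t)$-sparse} if every $s$-chain in
$A$ has diameter at most $t$. A bounded space of capacity dimension $n$
has the following property, by Lemma~\ref{lem:shrink}.
\begin{itemize}
\item[$(P_n)$] There is $K\ge1$ such that, for every $s>0$, the space
$Z$ is a union of $n+1$ sets which are $(s,Ks)$-sparse.
\end{itemize}
We prove Theorem~\ref{thm:space} with $(P_n)$ as the dimension
hypothesis. Finite groups being trivial here, Theorem~\ref{thm:group}
then follows from the next statement. Its substance is a theorem of
Buyalo and Lebedeva \cite{BL}, and we prove it as well.

\begin{thm}\label{thm:boundary}
An infinite hyperbolic group $\Ga$ is visual. Its boundary, with any
visual metric, is doubling and satisfies $(P_n)$ for $n=\dim\di\Ga$.
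\end{thm}

The proof in \cite{BS1} first embeds a hyperbolic approximation of
$\di X$ into a product of trees of infinite valence, following Buyalo
\cite{Bu}. Most of the work lies in the passage to bounded valence. It
uses the Alice diary, an encoding that goes back to Dranishnikov and
Schroeder \cite{DS}, together with a procedure for partly decoding a
diary and a synchronization by the Morse--Thue sequence. Nairne \cite{Na}
has turned the diary into a general theory which avoids the Morse--Thue
sequence, and has applied it to relatively hyperbolic groups. We know of
no earlier proof of Theorem~\ref{thm:group} without a diary.

The new observation is that nothing has to be encoded or decoded. It is
enough to label the vertices of the trees by finitely many letters so
that certain pairs of paths get different words. A vertex lies in only
exponentially many relevant pairs of a given length, and this alone
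guarantees that a labelling exists. The cost is that the labelling,
unlike the diary, is not explicit.

This labelling problem resembles the nonrepetitive coloring of graphs,
treated with the local lemma in \cite{AGHR}, and the tree codes of
Schulman \cite{Sc}. We solve it by Rosenfeld's counting argument
\cite{Ro}; see \cite{WW} for a general framework. The other ingredients
are shortened forms of known ones. Lemma~\ref{lem:coord} is essentially
\cite[Lemma~5.1]{BoS}. Trees made of nested sets, with one letter written
for each set, appear in \cite{BS1}, and such nested sets were constructed
in \cite{Bu,LS}. Section~\ref{sect:group} follows the strategy of
\cite{BL}. None of these results is assumed. We quote only basic facts
about Gromov boundaries and the classical description of topological
dimension by colored coverings.

\section{Outline of the proof}

\noindent\textbf{Step 1:} \emph{Coordinates.}
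A point of $X$ is described by a point $z\in Z=\di X$ and an integer
level $j$. Up to scaling and a bounded error, the distance between two
points is $h=j+j'-2m$, where $m$ is the level at which they part
(section~\ref{sect:prelim}).

\smallskip
\noindent\textbf{Step 2:} \emph{Trees of infinite valence.}
Property $(P_n)$ gives $n+1$ trees whose vertices are subsets of $Z$.
In each tree a point of $X$ defines a path from the root. For two points,
the parts of these paths after they separate have total length
comparable to $h$ (sections~\ref{sect:capdim} and~\ref{sect:trees}).

\smallskip
\noindent\textbf{Step 3:} \emph{Labelling.}
We give each vertex a letter from a finite alphabet, and so turn paths
into words. The labelling is chosen so that two paths, once separated,
spell the same word for at most $1+h/(4n+4)$ further steps. Passing to
words therefore loses at most $h/2$ in total, up to an additive constant
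(section~\ref{sect:label}).

\smallskip
Theorem~\ref{thm:boundary} is proved in section~\ref{sect:group}, by a
second use of the lemma that produces the trees.

\section{Preliminaries}\label{sect:prelim}

\subsection{Metric spaces}

We write $|xx'|$ for distances in $X$ and in trees, and $d(z,z')$ for
distances in $Z$. Balls are closed. A map $F$ is a \emph{quasi-isometric
embedding} if there are $\alpha\ge1$ and $\beta\ge0$ with
$|xx'|/\alpha-\beta\le|F(x)F(x')|\le\alpha|xx'|+\beta$ for all $x,x'$.

The space $Z$ is \emph{doubling} if every ball is covered by a uniformly
bounded number of balls of half its radius. For each $r\in(0,1)$ there
is then an integer $N$ such that every ball of radius $R$ is covered by
$N$ balls of radius $rR/2$. Iterating, we get for every integer $i\ge1$:
\begin{equation}\label{eq:packing}
\text{a ball of radius $R$ contains at most $N^i$ points more than
$r^iR$ apart.}
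\end{equation}

\subsection{Hyperbolic metric spaces}

For the facts recalled here see \cite[Chapter~2]{BS3} or \cite{V}.
Fix a base point $o\in X$, and put $|x|=|ox|$ and
$(x|y)=(x|y)_o=\frac12(|x|+|y|-|xy|)$. The space $X$, which need not be
geodesic, is \emph{hyperbolic} if for some $\de\ge0$ the
\emph{$\de$-inequality}
$$(x|y)\ge\min\{(x|w),(w|y)\}-\de$$
holds for all $x,y,w$ and all base points. The Gromov product extends to
$X\cup\di X$. Up to a uniformly bounded error, it can be computed along
any sequences converging to the points in question. After increasing
$\de$, the $\de$-inequality holds on all of $X\cup\di X$.

A metric $d$ on $Z=\di X$ is \emph{visual}, with parameter $a>1$, if
$d(z,z')$ equals $a^{-(z|z')}$ up to a bounded factor. Such metrics exist
and are bounded. The space $X$ is \emph{visual} if there is $\Delta\ge0$
such that every $x\in X$ has a point $z\in Z$ with
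$(x|z)\ge|x|-\Delta$. Neither notion depends on $o$. We always rescale
$d$ so that $\diam Z\le1$.

The notation $A\doteq B$ means that $A$ and $B$ differ by at most a
constant independent of the points involved. We allow
$\infty\doteq\infty$.

\subsection{Coordinates in a visual space}\label{subsect:coord}

Let $X$ be a visual hyperbolic space. Fix $r\in(0,1)$ and put
$L=\log_a(1/r)$. To each $x\in X$ assign, once and for all, a point
$z\in Z$ with $(x|z)\ge|x|-\Delta$ and the integer
$j=\lfloor|x|/L\rfloor$. We call $(z,j)$ the \emph{coordinates} of $x$.
For points $x,x'$ with coordinates $(z,j)$, $(z',j')$, let $m\ge0$ be the
largest integer such that
$$m\le\min\{j,j'\}\quad\text{and}\quad d(z,z')\le r^m,$$
and put $h=j+j'-2m$.

\begin{lem}\label{lem:coord}
We have $|xx'|\doteq Lh$.
\end{lem}

\begin{proof}
Put $\mu=\min\{|x|,|x'|,(z|z')\}$. Since $d$ is visual, $Lm\doteq\mu$.
The $\de$-inequality, applied twice in each line, gives
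\begin{align*}
(x|x')&\ge\min\{(x|z),(z|z'),(z'|x')\}-2\de\ge\mu-\Delta-2\de,\\
(z|z')&\ge\min\{(z|x),(x|x'),(x'|z')\}-2\de\ge(x|x')-\Delta-2\de.
\end{align*}
In the second line we used $(x|x')\le\min\{|x|,|x'|\}$. Hence
$(x|x')\doteq\mu$, and $|xx'|=|x|+|x'|-2(x|x')\doteq Lh$.
\end{proof}

\section{Capacity dimension}\label{sect:capdim}

\subsection{Sparse sets}

A covering is \emph{$(n+1)$-colored} if it is the union of $n+1$
families, each consisting of pairwise disjoint sets. Its \emph{mesh} is
the supremum of the diameters of its members. The \emph{capacity
dimension} of $Z$ is the least $n\ge0$ for which there is
$\varepsilon>0$ such that, for all small $t>0$, the space $Z$ has an
$(n+1)$-colored open covering of mesh at most $t$ and Lebesgue number at
least $\varepsilon t$. A compact metric space of topological dimension
$n$ has $(n+1)$-colored open coverings of arbitrarily small mesh
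\cite{Os}.

\begin{lem}\label{lem:shrink}
\textup{(1)} A bounded space of capacity dimension $n$ satisfies $(P_n)$.

\textup{(2)} If $Z$ is compact and $\dim Z=n$, then for every $t>0$ there
is $s>0$ such that $Z$ is a union of $n+1$ sets which are $(s,t)$-sparse.
\end{lem}

\begin{proof}
Suppose that an $(n+1)$-colored covering has mesh at most $t$, and that
every ball of radius $s$ lies in one of its members. Let $A^c$ be the set
of centers of those $s$-balls which lie in a member of color $c$. These
$n+1$ sets cover $Z$. An $s$-chain in $A^c$ stays in one member of color
$c$, so $A^c$ is $(s,t)$-sparse.

This gives (2) by the Lebesgue number lemma. Taking $s=\varepsilon t/2$,
it gives $(P_n)$ for all $s$ below some $s_0>0$. For $s\ge s_0$ the space
$Z$ itself is $(s,Ks)$-sparse, once $K\ge\diam Z/s_0$.
\end{proof}

\subsection{Merging of scales}\label{subsect:merge}

Suppose we are given numbers $\rho_k>0$ and sets $A_k\sub Z$, $k\ge1$,
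such that
\begin{equation}\label{eq:scales}
\rho_{k+1}\le\rho_k/12\quad\text{and}\quad
A_k\text{ is }(5\rho_{k+1},\rho_k/2)\text{-sparse}.
\end{equation}
A \emph{link of level $k$} is a pair of points at distance at most
$2\rho_{k+1}$, at least one of which is in $A_k$. Write $z\sim_kz'$ if
$z$ and $z'$ are joined by a finite, possibly empty, path of links of
levels $\ge k$. This is an equivalence relation. Its classes $[z]_k$
satisfy $[z]_{k+1}\sub[z]_k$.

\begin{lem}\label{lem:merge}
Every class $[z]_k$ has diameter at most $\rho_k$.
\end{lem}

\begin{proof}
Take a path of links of levels $\ge k$ from $z$ to $z'$. We prove
$d(z,z')\le\rho_k$ by induction on the number of links, for all $k$ at
once. The empty path is trivial. Increasing $k$ if necessary, we may
assume that some link has level $k$. Deleting the links of level $k$
leaves shorter paths, and by induction the ends of each are at distance
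at most $\rho_{k+1}$. Choose a point of $A_k$ in every deleted link.
These points form a $5\rho_{k+1}$-chain in $A_k$, whose ends are within
$3\rho_{k+1}$ of $z$ and $z'$ respectively. Thus
$d(z,z')\le\rho_k/2+6\rho_{k+1}\le\rho_k$.
\end{proof}

\section{Trees}\label{sect:trees}

In this section and the next, $X$ is a visual hyperbolic space whose
boundary $Z$ is doubling and satisfies $(P_n)$ with constant $K$.
Put $r=1/(12K)$, and let $C$ be a set of $n+1$ colors.

\subsection{Colored trees}

For each $k\ge1$, cover $Z$ by sets $A_k^c$, $c\in C$, which are
$(5r^{k+1},5Kr^{k+1})$-sparse. For a fixed color $c$, the sets
$A_k=A_k^c$ satisfy \eqref{eq:scales} with $\rho_k=r^k$. We obtain
relations $\sim_k$ whose classes have diameter at most $r^k$. The color
is omitted from the notation when it is fixed.

Say that the level $k\ge1$ is \emph{active} for $z\in Z$ if $[z]_{k+1}$
meets $A_k$. In that case the pair $(k,[z]_k)$ is called a \emph{vertex}
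of level $k$. The \emph{branch} of $z$ is the sequence of the vertices
$(k,[z]_k)$, with $k$ active for $z$, in order of increasing level.

\begin{lem}\label{lem:branch}
\textup{(1)} Each level is active for $z$ in at least one color.

\textup{(2)} If $z\sim_kz'$, then the branches of $z$ and $z'$ have the
same vertices of levels $<k$.

\textup{(3)} If $k$ is active for $z$ and $d(z,z')\le r^{k+1}$, then
$z\sim_kz'$.
\end{lem}

\begin{proof}
For (1), take a color with $z\in A_k^c$. For (2), note that
$[z]_{i+1}=[z']_{i+1}$ and $[z]_i=[z']_i$ whenever $i<k$. For (3), take
$y\in A_k\cap[z]_{k+1}$. Then $d(y,z)\le r^{k+1}$, so both $y,z$ and
$y,z'$ are links of level $k$.
\end{proof}

By (2), two branches through a common vertex agree up to that vertex.
So the vertices of color $c$, with a root added, form a tree. Its valence
may be infinite, but there are few vertices near a given place and level.
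For an integer $q\ge1$, call a vertex $(k',U')$ \emph{$q$-close} to a
vertex $(k,U)$ of the same color if
$$|k-k'|\le q\quad\text{and}\quad\dist(U,U')\le r^{k-q}.$$

\begin{lem}\label{lem:close}
There is an integer $D_1$ such that, for every $q\ge1$, at most $D_1^q$
vertices are $q$-close to any given vertex.
\end{lem}

\begin{proof}
Fix $(k,U)$ and a level $k'$ with $|k-k'|\le q$. For every vertex
$(k',U')$ which is $q$-close to $(k,U)$, choose a point of
$U'\cap A_{k'}$. Points chosen in different classes do not form a link
of level $k'$, so they are more than $r^{k+q+1}$ apart. They all lie
within $r^k+r^{k-q}+r^{k'}\le r^{k-q-1}$ of any one point of $U$.
By \eqref{eq:packing} there are at most $N^{2q+2}$ of them. Summing over
$k'$ gives at most $(2q+1)N^{2q+2}\le(3N^4)^q$ vertices.
\end{proof}

\subsection{Paths in the colored trees}

For $x\in X$ with coordinates $(z,j)$, let $f_c(x)$ be the finite
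sequence of vertices of levels $\le j$ on the branch of $z$ in color $c$.
Given $x,x'\in X$, take $m$ and $h$ as in section~\ref{subsect:coord},
and write
$$f_c(x)=S_cQ_c,\qquad f_c(x')=S_cQ_c',$$
where $S_c$ is the longest common initial part. We denote the length of
a sequence $Q$ by $\#Q$.

\begin{pro}\label{pro:paths}
\textup{(1)} The sequences $Q_c$ and $Q_c'$ have no common vertex.

\textup{(2)} In each of them, all vertices except possibly the first have
levels in $[m,m+h]$.

\textup{(3)} We have $h\le\sum_{c\in C}(\#Q_c+\#Q_c')\le(n+1)(h+4)$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:branch}(2), a vertex common to $f_c(x)$ and $f_c(x')$
belongs to $S_c$. This gives (1).

All levels are at most $\max\{j,j'\}\le m+h$. Suppose that $Q_c$ contains
vertices of levels $i<k<m$. Since $d(z,z')\le r^m\le r^{k+1}$,
Lemma~\ref{lem:branch}(3) gives $z\sim_kz'$. By
Lemma~\ref{lem:branch}(2), and since $i<j'$, the vertex of level $i$
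also belongs to $f_c(x')$. It therefore lies in $S_c$, a contradiction.
The same argument applies to $Q_c'$, and (2) follows.

In particular, $\#Q_c\le j-m+2$ and $\#Q_c'\le j'-m+2$, which gives the
upper bound in (3). A vertex of $S_c$ of level $k$ satisfies
$k\le\min\{j,j'\}$ and $d(z,z')\le r^k$, so $k\le m$. Hence, by
Lemma~\ref{lem:branch}(1), every level in $(m,j]$ occurs in some $Q_c$,
and every level in $(m,j']$ occurs in some $Q_c'$. This gives the lower
bound.
\end{proof}

\section{Labelling of the trees}\label{sect:label}

\subsection{A counting lemma}

A \emph{labelling} of a set $E$ is a map $\la$ from $E$ to an alphabet
$\Om$. Applied term by term, it turns a sequence $P$ in $E$ into a word
$\la(P)$. The following proof is Rosenfeld's argument \cite{Ro}.

\begin{lem}\label{lem:count}
For each $p\ge1$ let $\cR_p$ be a family of pairs $\{P,P'\}$ of $p$-term
sequences in $E$, the $2p$ terms of each pair being distinct. Suppose
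that, for some integer $D\ge1$ and all $p$, every element of $E$ occurs
in at most $D^p$ members of $\cR_p$. If $\Om$ is a finite alphabet with
at least $4D$ letters, then there is a labelling $\la:E\to\Om$ with
$\la(P)\ne\la(P')$ for all these pairs.
\end{lem}

\begin{proof}
Call a labelling of a finite set $W\sub E$ \emph{good} if
$\la(P)\ne\la(P')$ for all pairs contained in $W$. Let $\gamma(W)$ be the
number of good labellings, so that $\gamma(\emptyset)=1$. We show by
induction on the size of $W$ that
\begin{equation}\label{eq:growth}
\gamma(W)\ge2D\,\gamma(W')\qquad\text{for }W'=W\sm\{v\},\ v\in W.
\end{equation}
At least $4D\gamma(W')$ labellings of $W$ are good on $W'$. If one of
them is not good on $W$, then $\la(P)=\la(P')$ for some pair
$\{P,P'\}\in\cR_p$ contained in $W$, with $v\in P$. Given the pair, such
a labelling is determined by its restriction to $W\sm P$, and this
restriction is good. The set $W\sm P$ is obtained from $W'$ by removing
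$p-1$ elements, so $\gamma(W\sm P)\le(2D)^{1-p}\gamma(W')$ by induction.
Therefore
$$\gamma(W)\ge4D\,\gamma(W')-\sum_{p\ge1}D^p(2D)^{1-p}\gamma(W')
=2D\,\gamma(W').$$
By \eqref{eq:growth}, every finite subset of $E$ has a good labelling.
The lemma follows from the compactness of $\Om^E$.
\end{proof}

\subsection{Rival blocks}

Fix a color and put $M=4(n+1)$. A \emph{$p$-block} is a sequence of $p$
consecutive vertices of a branch. By Lemma~\ref{lem:branch}(2), it is
determined by $p$ and its last vertex. Call two $p$-blocks \emph{rivals}
if they have no common vertex and each of their $2p$ vertices is
$Mp$-close to all the others.

If a vertex $v$ occurs in a pair of rival $p$-blocks, then the last
vertices of both blocks are $Mp$-close to $v$. By Lemma~\ref{lem:close},
$v$ occurs in at most $D^p$ such pairs, where $D=D_1^{2M}$. Choose $b$
with $2^b\ge4D$ and put $\Om=\{0,1\}^b$. Lemma~\ref{lem:count} gives,
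for every color $c$, a labelling $\la_c$ of its vertices by $\Om$ such
that
\begin{equation}\label{eq:rivals}
\la_c(P)\ne\la_c(P')\quad\text{whenever $P$ and $P'$ are rivals.}
\end{equation}

\subsection{The embedding}

Let $T_\Om$ be the tree of finite words in $\Om$, in which each word is
joined to its one-letter extensions. Define $F:X\to T_\Om^{\,n+1}$ by
$$F(x)=\bigl(\la_c(f_c(x))\bigr)_{c\in C}.$$

\begin{thm}\label{thm:embed}
For all $x,x'\in X$ we have
$$h/2-2(n+1)\le|F(x)F(x')|\le(n+1)(h+4).$$
Consequently, $X$ embeds quasi-isometrically into the product of $n+1$
binary trees.
\end{thm}

\begin{proof}
Let $p_c$ be the length of the longest common initial part of the words
$\la_c(Q_c)$ and $\la_c(Q_c')$. Then
\begin{equation}\label{eq:distance}
|F(x)F(x')|=\sum_{c\in C}\bigl(\#Q_c+\#Q_c'-2p_c\bigr).
\end{equation}
We claim that $p_c\le1+h/M$. Otherwise $p=p_c-1$ satisfies $p\ge1$ and
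$h<Mp$. The vertices in positions $2,\dots,p_c$ of $Q_c$ and of $Q_c'$
form two $p$-blocks which spell the same word. By
Proposition~\ref{pro:paths}, these blocks have no common vertex and all
their levels lie in $[m,m+h]$. Each of their sets contains $z$ or $z'$.
So any two of their vertices $(k,U)$, $(k',U')$ satisfy
$$|k-k'|\le h<Mp,\qquad\dist(U,U')\le d(z,z')\le r^m\le r^{k-Mp}.$$
Thus the blocks are rivals, contrary to \eqref{eq:rivals}.

By the claim, $\sum_c2p_c\le2(n+1)+h/2$. The stated inequalities now
follow from \eqref{eq:distance} and Proposition~\ref{pro:paths}(3).
By Lemma~\ref{lem:coord}, $F$ is a quasi-isometric embedding.

Finally, write out each letter of $\Om$ as $b$ binary digits. This maps
$T_\Om$ into $T_{\{0,1\}}$, which is a subtree of the binary tree. Two
words at distance $\ell$ go to words at distance between $b\ell-2b$ and
$b\ell$, so this map is a quasi-isometric embedding too.
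\end{proof}

Together with Lemma~\ref{lem:shrink}(1), this proves
Theorem~\ref{thm:space}.

\section{The boundary of a hyperbolic group}\label{sect:group}

It remains to prove Theorem~\ref{thm:boundary}. Let $\Ga$ be an infinite
hyperbolic group with a word metric, let $o$ be the identity, and give
$Z=\di\Ga$ a visual metric with $\diam Z\le1$. Recall that $Z$ is compact,
and that each of its points is the end of a geodesic ray from $o$ in the
Cayley graph \cite[Chapter~III.H]{BH}.

\begin{lem}\label{lem:similar}
The space $\Ga$ is visual. Moreover, there is $\La\ge1$ such that every
ball $B\sub Z$ of radius $\tau\le1$ admits a map $\phi:B\to Z$ with
$$\La^{-1}d(z,z')/\tau\le d(\phi(z),\phi(z'))\le\La\,d(z,z')/\tau
\qquad(z,z'\in B).$$
\end{lem}

\begin{proof}
The Cayley graph is infinite, locally finite and vertex-transitive, so a
bi-infinite geodesic passes through every $x\in\Ga$. If $y,y'$ lie on it
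on opposite sides of $x$, then $(y|y')_x=0$. Hence one of them, say $y$,
has $(o|y)_x\le\de$, that is, $(x|y)\ge|x|-\de$. Letting $y,y'$ go to
infinity, we get $(x|z)\doteq|x|$ for one of the two ends $z$. So $\Ga$
is visual.

Let $\zeta$ be the center of $B$. Take $g\in\Ga$ on a ray from $o$ to
$\zeta$ with $|g|=\lfloor\log_a(1/\tau)\rfloor$. For $z\in B$, both
$(g|\zeta)$ and $(\zeta|z)$ are at least $|g|$ minus a constant, so
$(g|z)\doteq|g|$. Passing to the boundary in the identity
$$(y|y')_g=(y|y')+|g|-(g|y)-(g|y'),$$
we obtain $(g^{-1}z|g^{-1}z')=(z|z')_g\doteq(z|z')-|g|$ for
$z,z'\in B$. Thus $\phi=g^{-1}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Cover $Z$ by finitely many sets of diameter at most $1/(2\La)$. Their
preimages under $\phi$ cover $B$ and have diameter at most $\tau/2$.
Since $\diam Z\le1$, this shows that $Z$ is doubling.

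Likewise, the preimage under $\phi$ of a $(\La s,t/\La)$-sparse set is
$(s\tau,t\tau)$-sparse. By Lemma~\ref{lem:shrink}(2), we can therefore
choose successively $\si_1=1$ and $0<\si_{k+1}\le\si_k/12$ so that, for
each $k$,
\begin{itemize}
\item[$(\ast)_k$] every ball of radius $\tau\le1$ is a union of $n+1$
sets which are $(5\si_{k+1}\tau,\si_k\tau/2)$-sparse.
\end{itemize}

Fix $\tau\le1$ and a maximal set $V\sub Z$ whose points are more than
$\tau$ apart. The $\tau$-balls centered in $V$ cover $Z$. By
\eqref{eq:packing}, a ball of radius $3\tau$ contains at most $\nu$
points of $V$, with $\nu$ independent of $\tau$. Hence we can split $V$
greedily into sets $V_1,\dots,V_\nu$, the points of each being more than
$3\tau$ apart.

Decompose every $\tau$-ball centered in $V_k$ as in $(\ast)_k$, and let
$A_k^c$ be the union of the $c$-th parts of these balls. Points of
different balls are more than $\tau>5\si_{k+1}\tau$ apart, so $A_k^c$ is
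still $(5\si_{k+1}\tau,\si_k\tau/2)$-sparse. Put $A_k^c=\emptyset$ for
$k>\nu$. For each $c$, condition \eqref{eq:scales} now holds with
$\rho_k=\si_k\tau$.

The $n+1$ sets $A^c=A_1^c\cup\dots\cup A_\nu^c$ cover $Z$. Two points of
$A^c$ at distance at most $\si_{\nu+1}\tau$ form a link of some level.
By Lemma~\ref{lem:merge}, $A^c$ is therefore
$(\si_{\nu+1}\tau,\tau)$-sparse. This is $(P_n)$ with $K=1/\si_{\nu+1}$
for all $s\le1/K$. For larger $s$ there is nothing to prove, since
$Ks\ge\diam Z$.
\end{proof}

Theorem~\ref{thm:group} follows from Theorems~\ref{thm:boundary}
and~\ref{thm:embed}.

\end{document}
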